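\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\finish}{\begin{flushright}$\blacksquare$\end{flushright}}

\begin{document}
\title{Intermediate orders of saturation numbers of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number $\sat(G,F)$ is the least number of edges in an inclusion maximal $F$-free subgraph of $G$. Diskin, Hoshen and Zhukovskii proved that, for constant $p$, the number $\sat(G(n,p),F)$ has order $n\ln n$ with high probability whenever every edge of $F$ lies in a triangle. They conjectured that it is $O(n)$ for all other $F$, so that the saturation number jumps from $n$ to $n\ln n$. We disprove this conjecture and show that infinitely many orders of growth occur in between. For every integer $s\geqslant14$ we construct a graph $F_s$, with exactly one edge in no triangle, such that for every constant $p\in(0,1)$, with high probability, $\sat(G(n,p),F_s)=\Theta\left(n(\ln n)^{1/s}\right)$.
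\end{abstract}

\section{Introduction}

\textit{An $F$-saturated subgraph} of a graph $G$ is a spanning subgraph $H$ that contains no copy of $F$, but acquires one as soon as any missing edge of $G$ is added. \textit{The saturation number} $\sat(G,F)$ is the least number of edges in such a subgraph.

The classical case is $G=K_n$. Erd\H{o}s, Hajnal and Moon \cite{EHM} found $\sat(K_n,K_r)$ exactly, and K\'aszonyi and Tuza \cite{KT} proved that $\sat(K_n,F)=O(n)$ for every $F$. Their constructions rely on vertices adjacent to all the others. A typical graph has no such vertices, and its saturation number may be superlinear. This paper is about the orders of growth that appear in this way.

Throughout, $p\in(0,1)$ is a constant, and \textit{the random graph} $G(n,p)$ on $[n]=\{1,\ldots,n\}$ contains each edge independently with probability $p$. An event holds with high probability (whp) if its probability tends to $1$ as $n\to\infty$.

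In 2017 \cite{KS}, Kor\'andi and Sudakov proved that, for every $r\geqslant3$, whp
$$
\sat(G(n,p),K_r)=(1+o(1))\,n\log_{1/(1-p)}n.
$$
For stars \cite{MT} and for cycles of length at least $4$ \cite{DSZ}, the answer is whp $O(n)$. The general problem was taken up by Diskin, Hoshen and Zhukovskii \cite{DHZ}. They showed that whp $\sat(G(n,p),F)=O(n\ln n)$ for every $F$, and that this order is attained if each edge of $F$ lies in a triangle. They also proved the bound $O(n)$ for a family of graphs that includes all bipartite ones, and conjectured that it holds for every $F$ having an edge in no triangle. In particular, no graph would have a saturation number of order strictly between $n$ and $n\ln n$. We show that both the conjecture and this consequence are false.

\begin{theorem}\label{main}
For every integer $s\geqslant14$ there is a graph $F_s$, exactly one edge of which lies in no triangle, such that for every constant $p\in(0,1)$, with high probability
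$$
c_1\,n(\ln n)^{1/s}\leqslant\sat(G(n,p),F_s)\leqslant c_2\,n(\ln n)^{1/s},
$$
where $c_1,c_2>0$ depend only on $s$ and $p$.
\end{theorem}

The lower bound is proved in Section \ref{lower}. Its plan is taken from the work of Demidovich and Zhukovskii \cite{DZ} on the clique chromatic number, which builds on Alon and Krivelevich \cite{AK}. There, each color class is shown to be almost dominated by one vertex. If the classes are few, then the dominating vertices have too many common non-neighbors to be colored. Here we fix a vertex $x$ of degree $d$ in a saturated subgraph, and sort the missing edges $xy$ into $O(d^s)$ classes according to the neighbors of $x$ used by the copy of $F_s$ that they create. The graph $F_s$ is designed so that the vertices $y$ of one class are dominated by a bounded set. A common non-neighbor of all these sets gives a contradiction unless $d^s=\Omega(\ln n)$. In \cite{DZ} the dominating vertices come from Janson's inequality. We get them from the sunflower lemma, in the spirit of the algebraic closure of Cherlin, Shelah and Shi \cite{CSS}.

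The upper bound occupies Section \ref{upper}. In Section \ref{blocks} we introduce two building blocks and state that they can be combined without creating $F_s$ (Lemmas \ref{station} and \ref{anchor}). In Section \ref{network} we assemble them into a graph on $n^{o(1)}$ vertices and attach all remaining vertices to it. The edges are counted in Section \ref{count}, and Lemma \ref{station} is proved in Section \ref{station_proof}. Two ingredients of the construction are known. Pairs of vertices are saturated through common neighbors in a small set, as in \cite{KS}, and each vertex is assigned to the first small set available to it, as in the greedy coloring of \cite{MMP} and in \cite{DSZ,DHZ}.

\medskip
We now fix the notation and define $F_s$. For disjoint sets of vertices $S,T$ of $G$, let $N(S,T)$ be the set of vertices outside $S\cup T$ that are adjacent to all of $S$ and to none of $T$. An \textit{embedding} is an injective map sending edges to edges. We write $K[X_1,X_2,X_3,X_4]$ for the complete $4$-partite graph with parts $X_1,\ldots,X_4$.

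Fix $s\geqslant14$ and put $m=s+21$. The vertex set of $F=F_s$ consists of three vertices $u,u',v$, the sets $E=\{e_1,\ldots,e_{20}\}$ and $E'=\{e'_1,\ldots,e'_{20}\}$, and nine more disjoint sets of sizes
\begin{gather*}
|A|=|A'|=2,\qquad |B|=|B'|=4,\qquad |D|=|D'|=2m,\\
|C|=8,\qquad |C'|=s+13,\qquad |W|=s-7.
\end{gather*}
The edges of $F$ are those of the graphs
\begin{gather*}
K[A,A',B,D],\qquad K[A,A',B',D'],\qquad K[A,A',\{e_i\},\{e'_i\}],\ \ i\in[20],\\
K[A,\{u,u'\},B,C],\qquad K[A,\{u'\},B,C'],
\end{gather*}
together with all edges between $W$ and $A\cup A'\cup\{u'\}$, and all edges between $v$ and $A'\cup B'\cup W\cup\{u,u'\}$. We will use four properties of $F$.
\begin{itemize}
\item[(F1)] Apart from each other, $u$ has the $14$ neighbors $A\cup B\cup C$, and $v$ has the $s$ neighbors $A'\cup B'\cup W\cup\{u'\}$. So $uv$ lies in no triangle. Every other edge lies in one of the $4$-partite graphs above, or in a triangle of type $A\,A'\,W$, $A\,u'\,W$, $v\,A'\,B'$ or $v\,u'\,W$.
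\item[(F2)] The sets $V_1=A$, $V_2=A'\cup\{u,u'\}$, $V_3=B\cup B'\cup W\cup E$ and $V_4=C\cup C'\cup D\cup D'\cup E'\cup\{v\}$ form a proper coloring of $F$, with $|V_1|=2$, $|V_2|=4$ and $|V_3|=m$.
\item[(F3)] The vertices that lie in a copy of $K_4$ are exactly those of $V^\circ:=V(F)\setminus(W\cup\{v\})$. Each $K_4$ shares an edge with $K[A,A',B,D]$, so any two copies of $K_4$ are linked by a chain of copies in which consecutive ones share an edge. Each vertex outside $V^\circ$ has two adjacent neighbors in $V^\circ$.
\item[(F4)] The set $J:=A\cup A'\cup B\cup B'\cup D\cup D'\cup E\cup E'\cup W$ consists of $A\cup A'$ and all common neighbors of $A\cup A'$. The graph induced on $J$ has an automorphism $\theta$ that exchanges $A,B,D$ with $A',B',D'$ respectively and fixes the other vertices.
\end{itemize}
A pair $xy$ of non-adjacent vertices of an $F$-free graph $H$ is \textit{blocked} if $H+xy$ contains $F$.

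\section{Lower bound}\label{lower}

Both bounds use only one property of the random graph. Put $q=\min\{p,1-p\}$ and $\ell=\left\lfloor\frac14\log_{1/q}n\right\rfloor$.

\begin{definition}
A graph $G$ on $[n]$ has Property \textbf{N} if, for all disjoint $S,T\subset[n]$ with $|S|+|T|\leqslant\ell$,
$$
1-n^{-1/4}\leqslant\frac{|N(S,T)|}{p^{|S|}(1-p)^{|T|}n}\leqslant1+n^{-1/4}.
$$
\end{definition}

Each $|N(S,T)|$ in $G(n,p)$ is binomial with mean $(1-O(\ell/n))p^{|S|}(1-p)^{|T|}n=\Omega(n^{3/4})$. By Chernoff's bound \cite[Theorem 2.1]{JLR}, it violates the above inequalities with probability $e^{-\Omega(n^{1/4})}$. There are $e^{O(\ln^2n)}$ pairs $(S,T)$, so whp $G(n,p)$ has Property \textbf{N}. From now on $n$ is large and $G$ is any graph on $[n]$ with this property.

\begin{lemma}\label{dominate}
There is $K=K(s)$ such that the following holds. Let $x$ be a vertex of degree $d$ in an $F$-free graph $H$. Then there is a set $Z\subset V(H)\setminus\{x\}$ of size at most $Kd^s$, containing all neighbors of $x$, such that every $y$ for which $xy$ is blocked has a neighbor in $Z$.
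\end{lemma}

Let us first derive the lower bound. Let $H$ be an $F$-saturated subgraph of $G$, let $x$ have degree $d$ in $H$, and take $Z$ from Lemma \ref{dominate}. Suppose that $Kd^s<\ell$. By Property \textbf{N}, there is $y\in N(\{x\},Z)$. As $y\notin Z$, the edge $xy$ of $G$ is missing from $H$, so it is blocked. But $y$ has no neighbor in $Z$ even in $G$, a contradiction. Thus every vertex of $H$ has degree at least $(\ell/K)^{1/s}$, and
$$
\sat(G,F)\geqslant\frac n2\left(\frac{\ell}{K}\right)^{1/s}=\Omega\left(n(\ln n)^{1/s}\right).
$$

\noindent\textbf{Proof of Lemma \ref{dominate}.} Let $k=|V(F)|$. Say that injections $f_1,\ldots,f_k\colon V(F)\to V(H)$ form a \textit{sunflower with kernel} $S\subset V(F)$ if, for $i\neq j$, the equality $f_i(a)=f_j(b)$ holds exactly when $a=b\in S$. There is $K_0=K_0(k)$ such that any $K_0$ distinct injections include a sunflower. Indeed, at most $k!$ injections have the same image. So, by the Erd\H{o}s--Rado lemma \cite{ER}, sufficiently many injections include $k\cdot k!$ whose images pairwise intersect in the same set $Q$. The inverses of some $k$ of them agree on $Q$, and these form a sunflower.

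Put the neighbors of $x$ into $Z$. If $xy$ is blocked, then some embedding $f$ of $F$ into $H+xy$ sends an edge of $F$ to $xy$. If this edge lies in a triangle, then $y$ is adjacent to a neighbor of $x$. Otherwise, by (F1), $f$ is an embedding of $F-uv$ into $H$ with $\{f(u),f(v)\}=\{x,y\}$.

Sort the embeddings of $F-uv$ into $H$ with $f(u)=x$ into classes by their restriction to $A\cup B\cup C$. Sort those with $f(v)=x$ by their restriction to $A'\cup B'\cup W\cup\{u'\}$. All these restrictions take values among the neighbors of $x$, so there are at most $d^{14}+d^s\leqslant2d^s$ classes. It suffices to find, for each class, at most $2K_0$ vertices different from $x$ that dominate all the corresponding vertices $y$.

\medskip
\textit{Classes with $f(u)=x$.} Here $y=f(v)$ is adjacent to $f(u')\neq x$. We claim that $f(u')$ takes fewer than $K_0$ values. If not, the class contains a sunflower whose kernel includes $A\cup B\cup C$ but not $u'$. Assign a different member $f_z$ of it to each $z\in V_4$, and fix a bijection $\beta\colon W\cup E\to C'$. Define an injection on $V(F)$ as follows:
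\begin{itemize}
\item send $V_1$, $V_2$ and $B\cup B'$ onto the common images of $A$, $B$ and $C$ respectively;
\item send each $z\in V_4$ to $f_z(u')$;
\item send each $w\in W$ to $f_v(\beta(w))$, and each $e_i$ to $f_{e'_i}(\beta(e_i))$.
\end{itemize}
Every $f_z$ embeds $K[A,B,C\cup C',\{u'\}]$. The only neighbor in $V_4$ of $w\in W$ is $v$, and the only neighbor in $V_4$ of $e_i$ is $e'_i$. By (F2), we have embedded $F$ into $H$, a contradiction.

\medskip
\textit{Classes with $f(v)=x$.} Here $y=f(u)$ is adjacent to both vertices of $f(A)$, and $x\notin f(A)$. Take a maximal family of pairwise disjoint sets $f(A)$ in the class. Its union meets every $f(A)$, so it suffices to show that the family has fewer than $K_0$ members. If not, there is a sunflower $f_1,\ldots,f_k$ whose kernel $S$ includes $A'\cup B'\cup W\cup\{u'\}$ and is disjoint from $A$.

Suppose that $|D'\cap S|\geqslant m$. Then $H$ contains the complete $4$-partite graph with parts $f_1(A')$, $f_1(B')$, $f_1(D'\cap S)$ and $\bigcup_if_i(A)$. This graph contains $F$ by (F2).

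So $|D'\setminus S|\geqslant m=|C\cup C'|$. Define $\varphi$ on $V(F)$ by
\begin{gather*}
\varphi|_J=f_1\circ\theta,\qquad \varphi(v)=f_1(u'),\\
\varphi(\{u,u'\})=f_2(A),\qquad \varphi(C\cup C')\subset f_2(D'\setminus S),
\end{gather*}
injectively on each piece. As $f_2(A)$ and $f_2(D'\setminus S)$ avoid the image of $f_1$, the map $\varphi$ is injective. It preserves the edges inside $J$ by (F4). Since $A'\cup B'\cup W\subset S$, it sends $A,B,W$ to $f_2(A'),f_2(B'),f_2(W)$. Hence the edges among $A$, $\{u,u'\}$, $B$ and $C\cup C'$ go to edges of $f_2(K[A',A,B',D'])$, and the edges between $u'$ and $W$ go to edges between $f_2(A)$ and $f_2(W)$. Finally, $\varphi(v)=f_1(u')=f_2(u')$ is adjacent to all of $f_1(A\cup B\cup W)\cup f_2(A)$, which is the image of the neighborhood of $v$. Thus $\varphi$ embeds $F$ into $H$, a contradiction.
\finish

\section{Upper bound}\label{upper}

We construct an $F$-free subgraph of $G$ in which all but $O(n(\ln n)^{1/s})$ pairs of vertices are blocked. Any maximal $F$-free subgraph of $G$ containing it is $F$-saturated and uses none of these blocked pairs, which gives the upper bound. Implicit constants depend only on $s$ and $p$.

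\subsection{Stations and anchors}\label{blocks}

Let $d\geqslant s$. A \textit{station of order $d$} is the following graph. Start with four disjoint $d$-sets $\mathcal A,\mathcal B,\mathcal W,\mathcal U$, whose union is called the \textit{pool}. For every quadruple
$$
g=(A'_g,B'_g,W_g,u'_g)\in\binom{\mathcal A}{2}\times\binom{\mathcal B}{4}\times\binom{\mathcal W}{s-7}\times\mathcal U,
$$
add a copy of $F-\{u,v\}$ in which $A',B',W,u'$ are $A'_g,B'_g,W_g,u'_g$ and all other vertices are new. We call this copy the \textit{gadget} $g$ and mark its parts with the index $g$. Its \textit{port} is the $14$-set $A_g\cup B_g\cup C_g$. There are between $(d/s)^s$ and $d^s$ gadgets, and their ports are disjoint.

A vertex outside the station is a \textit{member} if its neighborhood in the station is exactly the pool. It is a \textit{client} if its neighborhood in the station is exactly the port of one gadget. By (F1), an edge between a client and a member of the same station would create $F$, with the client as $u$ and the member as $v$.

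\begin{lemma}\label{station}
Let $H$ be obtained from a disjoint union of stations by adding an independent set $O$ of new vertices. Suppose that, for every station, each vertex of $O$ is a member, is a client, or has no neighbor in it. Then $H$ is $F$-free.
\end{lemma}

The proof is postponed to Section \ref{station_proof}.

An \textit{anchor} is a copy of $F-\{e_1,e'_1\}$, and its \textit{port} is the copy of the $4$-set $A\cup A'$. To \textit{attach} an outside vertex to an anchor means to join it to the four vertices of the port. An edge between two vertices attached to the same anchor would create $F$, with its ends as $e_1$ and $e'_1$.

\begin{lemma}\label{anchor}
Let $I$ be an independent set in an $F$-free graph $H$. Add an anchor on new vertices and attach all vertices of $I$ to it. Then the resulting graph is $F$-free.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{anchor}.} A clique that meets both $H$ and the anchor has at most one vertex in $H$ and at most two in the anchor. So each $K_4$ lies entirely in $H$ or entirely in the anchor. By (F3), the same is true of the image of $V^\circ$ under any embedding of $F$. Only $|V^\circ|-2$ vertices of the anchor lie in copies of $K_4$, so this image is in $H$. No vertex of the anchor has two adjacent neighbors in $H$. By (F3) again, the whole copy of $F$ is in $H$, a contradiction.
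\finish

\subsection{The network}\label{network}

For $t\geqslant0$, put
$$
d_t=2^ts,\qquad M_t=\left\lceil d_t^{\,s}\,p^{-4d_t-4}\right\rceil .
$$
\textit{Level $t$} is the disjoint union of $M_t$ stations of order $d_t$, numbered $1,\ldots,M_t$, and of one \textit{home anchor} for each station. The \textit{front} of a station is the union of its pool and the port of its home anchor; it has $4d_t+4$ vertices. Let $h_t$ be the number of vertices of level $t$. There is a constant $\kappa$ such that $M_t+1\leqslant h_t\leqslant e^{\kappa d_t}$ for all $t$. Put
$$
c=p^{14}s^{-s},\qquad \varepsilon_t=\exp\left(\kappa d_t-c\,d_t^{\,s}\right),
$$
and let $T$ be the least integer with $\varepsilon_T\leqslant1/n$. Then
\begin{equation}\label{dT}
\sum_{t=0}^Td_t\leqslant2d_T=O\left((\ln n)^{1/s}\right).
\end{equation}

The levels $0,\ldots,T$ will block the pairs of outside vertices. They are too large for us to ignore the pairs with one end in a level, so we add a few more anchors to block those. Let $L_t=\lambda d_t$, where the integer constant $\lambda$ is so large that, for all $t$,
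\begin{equation}\label{Lt}
h_t^2\,e^{-L_t/32}<1,\qquad h_t\,(1-p^4)^{L_t/8}\leqslant1.
\end{equation}
Fix sets $I_{t,0},I_{t,1},\ldots,I_{t,M_t}\subset[L_t]$ such that
\begin{equation}\label{code}
|I_{t,i}\setminus I_{t,j}|\geqslant L_t/8\quad\text{whenever }i\neq j.
\end{equation}
They exist by \eqref{Lt}: for independent uniformly random subsets, Chernoff's bound shows that a given pair $(i,j)$ violates \eqref{code} with probability at most $e^{-L_t/32}$.

Each vertex $z$ of level $t$ inherits a color $\chi(z)\in[4]$ from (F2), and this coloring is proper. Define the \textit{label} of $z$ to be $j$ if $z$ is in the front of station $j$, and $0$ if it is in no front. For each $t\leqslant T$, $a\in[4]$ and $l\in[L_t]$, take a new anchor, called the \textit{link anchor} $(t,a,l)$. Attach each vertex $z$ of level $t$ with label $j$ to the link anchors $(t,\chi(z),l)$, $l\in I_{t,j}$. The \textit{network} $\Gamma$ is the resulting graph on the levels $0,\ldots,T$ and the link anchors.

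By \eqref{dT}, $\Gamma$ has $h=e^{O(d_T)}=n^{o(1)}$ vertices, and only $O(d_T)$ of them belong to link anchors. List the vertices of the link anchors first, then the pools, and then everything else. In this order, each vertex has $O(d_T)=o(\ell)$ earlier neighbors.

Given an embedding of $\Gamma$ into $G$, call the vertices of $G$ outside its image \textit{ordinary}. The \textit{trace} $R_x\subset V(\Gamma)$ of an ordinary vertex $x$ is the set of vertices whose images are adjacent to $x$ in $G$. Let $\mathbf R$ be the random subset of $V(\Gamma)$ that contains each vertex independently with probability $p$.

\begin{claim}\label{embed}
For every non-negative function $\omega$ on the subsets of $V(\Gamma)$, there is an embedding of $\Gamma$ into $G$ such that
$$
\sum_{x\text{ ordinary}}\omega(R_x)\leqslant2n\,{\sf E}\,\omega(\mathbf R).
$$
\end{claim}

Claim \ref{embed} follows from a routine random greedy embedding, which we describe in the Appendix.

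We now join the ordinary vertices to $\Gamma$ by a rule that depends only on their traces. Level $t$ is \textit{open} for $R\subset V(\Gamma)$ if $R$ contains the front of at least one station of level $t$, and contains the port of at least one gadget in every station of level $t$. The \textit{rank} $\tau(R)$ is the least $t\in\{0,\ldots,T+1\}$ such that the levels $t,\ldots,T$ are all open for $R$. An ordinary vertex whose trace has rank $T+1$ gets no edges. For an ordinary vertex $x$ with $\tau=\tau(R_x)\leqslant T$, we do the following.
\begin{enumerate}
\item For each $t$ with $\tau\leqslant t\leqslant T$, let $j_t$ be the first station of level $t$ whose front lies in $R_x$. Make $x$ a member of this station and attach $x$ to its home anchor.
\item Make $x$ a client of every station of level $\tau$ other than $j_\tau$, using the first port that lies in $R_x$.
\item For each $t$ with $\tau<t\leqslant T$, attach $x$ to every link anchor $(t,a,l)$ such that $l\notin I_{t,j_t}$ and the port of this anchor lies in $R_x$.
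\end{enumerate}
For any embedding of $\Gamma$, these edges and the edges of $\Gamma$ form a spanning subgraph $H_0$ of $G$.

The graph $H_0$ is $F$-free. Indeed, the stations together with the ordinary vertices form an $F$-free graph by Lemma \ref{station}. Add the home anchors and then the link anchors, one at a time. By Lemma \ref{anchor}, we only need the set attached to each anchor to be independent. Ordinary vertices are pairwise non-adjacent, which settles the home anchors. Consider a link anchor $(t,a,l)$. The vertices of level $t$ attached to it all have color $a$. If an ordinary vertex $x$ is attached to it, then $t>\tau(R_x)$, so all neighbors of $x$ in level $t$ have label $j_t$. Since $l\notin I_{t,j_t}$, none of them is attached to this anchor.

\subsection{Unblocked pairs}\label{count}

Any two ordinary vertices $x,y$ of rank at most $T$ form a blocked pair in $H_0$. To see this, assume that $t:=\tau(R_x)\geqslant\tau(R_y)$. Both vertices are members of stations of level $t$. If it is the same station, then they are attached to the same home anchor. Otherwise, $x$ is a client of the station of $y$.

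Define $\omega(R)=n$ if $\tau(R)=T+1$. For other $R$, let $\omega(R)$ be the number of vertices of $\Gamma$ that are attached to none of the link anchors which rule 3 selects for the trace $R$. Two vertices attached to the same anchor form a blocked pair. So the number of unblocked pairs in $H_0$, its edges included, is at most $h^2+\sum_x\omega(R_x)$. With the embedding given by Claim \ref{embed},
\begin{equation}\label{total}
\sat(G,F)\leqslant h^2+2n\,{\sf E}\,\omega(\mathbf R).
\end{equation}

The fronts within a level are disjoint, and so are the ports within a station. Hence level $t$ fails to be open for $\mathbf R$ with probability at most
$$
\left(1-p^{4d_t+4}\right)^{M_t}+M_t\left(1-p^{14}\right)^{(d_t/s)^s}\leqslant e^{-d_t^s}+M_te^{-c\,d_t^s}\leqslant\varepsilon_t.
$$
Write $\tau=\tau(\mathbf R)$. The event $\tau=T+1$ contributes at most $n\varepsilon_T\leqslant1$ to ${\sf E}\,\omega(\mathbf R)$. If $\tau\geqslant t\geqslant1$, then some level $i\geqslant t-1$ is not open. Therefore the vertices of the levels $t\leqslant\tau$ contribute at most
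\begin{multline*}
\sum_{t=0}^Th_t\,{\sf P}(\tau\geqslant t)\leqslant h_0+\sum_{i\geqslant0}\varepsilon_i\sum_{t=1}^{i+1}h_t\leqslant\\
\leqslant h_0+\sum_{i\geqslant0}(i+1)\exp\left(3\kappa d_i-c\,d_i^{\,s}\right)=O(1).
\end{multline*}

Next, expose $\mathbf R$ on the levels. This determines $\tau$ and the stations $j_t$. Let $t>\tau$, and let $z$ be a vertex of level $t$ outside the front of station $j_t$. Its label differs from $j_t$. By \eqref{code}, it is attached to at least $L_t/8$ link anchors $(t,\chi(z),l)$ with $l\notin I_{t,j_t}$. Rule 3 selects each of them independently with probability $p^4$. By \eqref{Lt}, $z$ is counted in $\omega(\mathbf R)$ with conditional probability at most $1/h_t$. So level $t$ contributes at most $(4d_t+4)+1$.

Finally, the vertices of the link anchors contribute $O(d_T)$. Summing up and using \eqref{dT}, we get ${\sf E}\,\omega(\mathbf R)=O\left((\ln n)^{1/s}\right)$. Together with \eqref{total}, this proves the upper bound in Theorem \ref{main}.

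\subsection{Proof of Lemma \ref{station}}\label{station_proof}

\noindent\textbf{Outline of the proof.} We first confine a copy of $F$ to one station and its members and clients. The matching $e_ie'_i$ then forces $J$ onto its counterpart in a single gadget. This leaves two ways to place the rest of $F$. The direct one needs an edge between a client and a member. The reflected one is the map $\varphi$ from the proof of Lemma \ref{dominate}, and it needs two gadgets with the same quadruple.

\medskip
\noindent\textbf{Proof.} Suppose that $\varphi$ is an embedding of $F$ into $H$. Every $K_4$ in $H$ has at most one vertex in $O$, and its other vertices lie in one station. Two copies of $K_4$ with a common edge give the same station. By (F3), $\varphi(V^\circ)\subset\Sigma\cup O$, where $\Sigma$ is the vertex set of a single station. Every other vertex of $\varphi(F)$ has two adjacent neighbors in $\Sigma\cup O$, hence a neighbor in $\Sigma$, and so it lies in $\Sigma\cup O$ as well. We may therefore assume that $H$ has only one station.

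Color the gadgets as in (F2), give color $2$ to the clients, and give color $4$ to the other vertices of $O$. This is a proper $4$-coloring of $H$, and the vertices of color $1$ are those of $\bigcup_gA_g$. The edges inside the pool join $\mathcal A$ to $\mathcal B\cup\mathcal W$ and $\mathcal U$ to $\mathcal W$. So the pool is bipartite, and each gadget is an induced subgraph. The two vertices of $A_g$ have the same neighborhood $N_g$, which consists of the gadget $g$ without $A_g$ and of the clients that use its port. For $g\neq g'$, the set $N_g\cap N_{g'}$ lies in the pool and so spans no triangle.

The four parts of $\varphi(K[A,A',B,D])$ are monochromatic, in four different colors. The part of color $1$ has a triangle in its common neighborhood, so it lies in a single set $A_g$. As $|B|,|D|>2$, one of the sets $\varphi(A),\varphi(A')$ equals $A_g$.

The $20$ disjoint edges $\varphi(e_ie'_i)$ then lie inside $N_g$. Every edge inside $N_g$ either joins $E_g$ to $E'_g$ or meets the $19$-set
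$$
A'_g\cup B_g\cup B'_g\cup C_g\cup\{u'_g\}.
$$
Hence some $\varphi(e_ie'_i)$ joins $E_g$ to $E'_g$. The common neighborhood of its ends is $A_g\cup A'_g$, and so $\{\varphi(A),\varphi(A')\}=\{A_g,A'_g\}$.

The common neighbors of $A_g\cup A'_g$ in $H$ are exactly the other vertices of $J_g$. They induce a disjoint union of two copies of $K_{4,2m}$, twenty edges, and the isolated vertices $W_g$, just as in $F$. By counting vertices and edges, $\varphi$ restricts to an isomorphism between these two graphs. Consequently,
\begin{equation}\label{rigid}
\varphi(J)=J_g,\qquad\{\varphi(B),\varphi(B')\}=\{B_g,B'_g\},\qquad\varphi(W)=W_g.
\end{equation}

The vertices $u,u'$ and those of $C$ are sent outside $J_g$, to common neighbors of $\varphi(A\cup B)$. The vertex $v$ is sent outside $J_g$, to a common neighbor of $\varphi(A'\cup B')$. Let us list the common neighbors outside $J_g$ for the four possible sets.
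\begin{itemize}
\item The sets $A_g\cup B'_g$ and $A'_g\cup B_g$ have none.
\item Those of $A_g\cup B_g$ form the set $X$ consisting of $\{u'_g\}\cup C_g\cup C'_g$ and the clients that use the port of $g$.
\item Those of $A'_g\cup B'_g$ form the set $Y$ consisting of the members and of the sets $A_{g'}\cup D'_{g'}$ for all $g'\neq g$ with $A'_{g'}=A'_g$ and $B'_{g'}=B'_g$.
\end{itemize}
All neighbors of a vertex of $X\setminus\{u'_g\}$ lie in $J_g\cup X$. So every edge between $X$ and $Y$ contains $u'_g$.

Suppose that $\varphi(A\cup B)=A_g\cup B_g$. Then $\varphi(v)\in Y$ has two neighbors $\varphi(u),\varphi(u')$ in $X$, which is impossible.

Therefore $\varphi(A\cup B)=A'_g\cup B'_g$. Now $\varphi(v)\in X$, while $\varphi(u')$ and $\varphi(C)$ lie in $Y$. The edge $u'v$ gives $\varphi(v)=u'_g$. The vertex $\varphi(u')$ is not a member, because it is adjacent to $\varphi(C)$ and members have no neighbors in $Y$. It is in no set $D'_{g'}$, because it is adjacent to $u'_g$. So $\varphi(u')\in A_{g'}$ for some $g'\neq g$ with $A'_{g'}=A'_g$ and $B'_{g'}=B'_g$. This vertex is adjacent to $u'_g$ and, by \eqref{rigid}, to all of $W_g$. Hence $u'_{g'}=u'_g$ and $W_{g'}=W_g$. The quadruples $g$ and $g'$ coincide, a contradiction.
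\finish

\section{Conclusion}

Theorem \ref{main} shows that $n(\ln n)^{1/s}$ is the order of a saturation number of $G(n,p)$ for every integer $s\geqslant14$. Thus an edge in no triangle does not force a linear saturation number, and there is no jump from $n$ to $n\ln n$. The graphs $F_s$ do not depend on $p$. Both bounds hold for every large host graph with Property \textbf{N}, and the lower bound holds vertex by vertex: every $F_s$-saturated subgraph has minimum degree $\Omega\left((\ln n)^{1/s}\right)$.

The restriction $s\geqslant14$ comes from the $14$ neighbors of $u$ in Lemma \ref{dominate}, and we do not know which other orders occur. Two weaker forms of the conjecture from \cite{DHZ} are not decided by our examples. One is that whp $\sat(G(n,p),F)=o(n\ln n)$ whenever some edge of $F$ lies in no triangle. The other is that whp $\sat(G(n,p),F)=O(n)$ for every triangle-free $F$.

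\section*{Appendix: proof of Claim \ref{embed}}

Embed the vertices of $\Gamma$ one by one, in the order fixed in Section \ref{network}. At each step, let $S$ be the set of images of the earlier neighbors of the current vertex, so that $|S|<\ell$. Choose the image of the current vertex uniformly at random among the unused vertices of $N(S,\varnothing)$. We have $p^{|S|}n\geqslant n^{3/4}$ and $h=n^{o(1)}$. So, by Property \textbf{N}, there are at least $(1-2n^{-1/4})p^{|S|}n$ choices, and the process always produces an embedding.

Fix $x\in[n]$, and suppose that $x$ has not been used before the current step. By Property \textbf{N},
\begin{align*}
|N(S\cup\{x\},\varnothing)|&\leqslant(1+n^{-1/4})\,p^{|S|+1}n,\\
|N(S,\{x\})|&\leqslant(1+n^{-1/4})\,p^{|S|}(1-p)n.
\end{align*}
Hence, whatever the earlier choices are, the new image is a neighbor of $x$ with probability at most $(1+4n^{-1/4})p$. It is a non-neighbor of $x$ different from $x$ with probability at most $(1+4n^{-1/4})(1-p)$. Multiplying over the $h$ steps, we get, for every $R\subset V(\Gamma)$,
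$$
{\sf P}(x\text{ is ordinary and }R_x=R)\leqslant\left(1+4n^{-1/4}\right)^h\,{\sf P}(\mathbf R=R)\leqslant2\,{\sf P}(\mathbf R=R).
$$
So the expectation of $\sum_{x\text{ ordinary}}\omega(R_x)$ is at most $2n\,{\sf E}\,\omega(\mathbf R)$, and some outcome of the process satisfies the required inequality.

\end{document}
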